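\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fq}{\mathbb F_{q^2}}
\newcommand{\her}{\mathcal{H}_n(\mathbb F_{q^2})}
\newcommand{\hgl}{\mathcal{HGL}_n(\mathbb F_{q^2})}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\smallskip\noindent\textbf{Step~#1}.}

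\begin{document}

\title[Adjacency preservers: a short proof]
{Adjacency preservers on invertible hermitian matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Orel showed that for $q\geq 4$ every map that preserves adjacency on the
invertible hermitian matrices over $\Fq$ is composed of a congruence, a field
automorphism, and possibly the inversion. A short and self-contained proof of
this theorem is given. Matrices are represented by unit vectors with inner
products $(-q)^{-\rk(A-B)}$. One positive semidefinite matrix then forces the
map to be bijective, and linear relations among the vectors extend it to the
singular matrices. Bijectivity is obtained for $q=3$ as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\her$ be the set of $n\times n$ hermitian matrices over the field with
$q^2$ elements, and let $\hgl$ consist of its invertible members. Call $A$ and
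$B$ \emph{adjacent} when $\rk(A-B)=1$. This makes $\hgl$ a graph. A map
\emph{preserves adjacency} if it sends adjacent matrices to adjacent matrices.
The purpose of this paper is to give a simpler proof of the following theorem of
Orel~\cite{orel2}.

\begin{main}
Suppose that $n\geq 2$ and that $q\geq 4$ is a prime power. The maps
$\Phi:\hgl\to\hgl$ that preserve adjacency are exactly
\begin{equation}\label{forms}
\Phi(A)=PA^{\sigma}P^{\ast}\qquad\text{and}\qquad
\Phi(A)=P(A^{\sigma})^{-1}P^{\ast},
\end{equation}
with $P$ invertible and $\sigma$ an automorphism of $\Fq$ acting on the entries.
\end{main}

The maps~\eqref{forms} preserve adjacency, because
$A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$. The converse is the conjunction of two
statements, both of which are proved here.

\begin{thm}\label{core}
If $n\geq2$ and $q\geq 3$, then every map $\hgl\to\hgl$ that preserves adjacency
is an automorphism of the graph $\hgl$.
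\end{thm}

\begin{thm}\label{aut}
If $n\geq2$ and $q\geq 4$, then every automorphism of the graph $\hgl$ is one of
the maps~\eqref{forms}.
\end{thm}

The only earlier proof that we know of takes two papers. For $q\geq4$,
Theorem~\ref{core} is the main result of~\cite{orel1}. Its proof there uses a
spectral bound on the chromatic number, a theorem of Cameron and Kazanidis on
cores, and the nonexistence of ovoids or spreads in hermitian polar spaces, with
extra arguments for $n\geq4$ and for $q=4$. Here these are replaced by one
observation: if the edges between matrices of equal determinant get weight $2$
and the other edges weight $1$, then the least eigenvalue can be read off from a
character sum (Lemma~\ref{psd}). The argument is the same for all $n$ and $q$,
and it includes $q=3$, which~\cite{orel1} does not treat. The way the least
eigenvalue is then exploited is not new. It is the vector coloring method of
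Godsil, Roberson, Rooney, \v{S}\'amal, and Varvitsiotis~\cite{grrsv} (see
also~\cite{roberson,gkk}), which is related to Connelly's stress
matrices~\cite{connelly}.

Theorem~\ref{aut} is~\cite[Theorem~1.1]{orel2}, and we keep the plan of that
paper: use the maximal cliques with $q-1$ elements to separate the two forms
in~\eqref{forms}, extend the map to $\her$, and apply Hua's fundamental theorem.
However, the block matrix computations and case distinctions of~\cite{orel2} are
not needed. Their work is done by one inequality between inner products, the
connectedness of a bipartite graph, and two linear relations.

\begin{remark}
The arrow in~\cite[(1.3)]{orel2} is printed the other way round. The intended
definition is the one above, as~\cite[Remark~1.2]{orel2} and~\cite{orel1} show.
Numbers in~\cite{orel2} refer to the arXiv version.
\end{remark}

Section~2 introduces the unit vectors and proves the classical case of Hua's
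theorem that we need. Section~3 contains the proofs of Theorems~\ref{core}
and~\ref{aut}. We use only linear algebra over finite fields and the
orthogonality of characters.

\section{Notation and auxiliary theorems}

From now on $n\geq2$ and $q\geq3$. Write $\bar a=a^q$ and $\N(a)=a\bar a$ for
$a\in\Fq$, and let $\FF$ be the subfield with $q$ elements. The norm $\N$ takes
each nonzero value in $\FF$ exactly $q+1$ times. The conjugate transpose of $A$
is $A^\ast$, so $A$ is hermitian when $A^\ast=A$. Let $V=\Fq^n$, with standard
basis $\be_1,\ldots,\be_n$. Put $E_{ij}=\be_i\be_j^\ast$ and
$\bx^\perp=\{\bu\in V:\bx^\ast\bu=0\}$. All-ones matrices are denoted by $J$.

A hermitian matrix of rank $r$ can be written as $P(I_r\oplus0)P^\ast$ with $P$
invertible~\cite[Theorem~4.1]{bose}. Hence the \emph{congruences}
$A\mapsto PAP^\ast$ are transitive on $\hgl$, the matrices of rank one are the
$\bx\bx^\ast$ with $\bx\neq0$, and $\rk(A+B)=\rk A+\rk B$ if the column spaces
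of $A,B\in\her$ meet trivially. For $C\in\her$ and a subspace $U\subseteq V$,
let $\rk_UC$ be the rank of the restriction to $U$ of the hermitian form with
matrix $C$. For $\bx\ne0$,
\begin{equation}\label{border}
\rk_{\bx^\perp}C=0\quad\Longrightarrow\quad
C\in\FF\bx\bx^\ast\ \text{ or }\ \rk C=2 .
\end{equation}
To see this take $\bx=\be_n$, so that $C$ vanishes outside its last row and
column.

A \emph{line} with \emph{direction} $\bx\neq0$ is a set $A+\FF\bx\bx^\ast$,
where $A\in\her$. Lines with proportional directions are \emph{parallel}. Since
$\bx\bx^\ast-\by\by^\ast$ has rank two for independent $\bx,\by$, any two or
more pairwise adjacent matrices lie on a unique line. For invertible $A$,
\begin{equation}\label{det}
\det(A+\lambda\bx\bx^\ast)=(1+\lambda\,\bx^\ast A^{-1}\bx)\det A .
\end{equation}
So a line that meets $\hgl$ is of one of two kinds. On a \emph{long} line the
determinant is constant. On a \emph{short} line it takes each value in $\FF$
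once, and the single singular member has rank $n-1$. The maximal cliques of
$\hgl$ are the long lines, with $q$ elements, and the invertible parts of the
short lines, with $q-1$ elements. The latter are called leaves in~\cite{orel2}.

Fix a nontrivial character $\psi$ of $(\FF,+)$. Give the space $\CC^V$ the inner
product $\langle f,g\rangle=q^{-2n}\sum_{\bu}f(\bu)\overline{g(\bu)}$, where the
bar over a complex number is complex conjugation. To a matrix $A\in\her$ and a
line $\cL$ we attach the vectors
\[
v_A(\bu)=\psi(\bu^\ast A\bu),\qquad b_{\cL}=-\sum_{X\in\cL}v_X .
\]
One may think of $b_\cL$ as the point at infinity of $\cL$. The character sum
behind the next lemma is well known from the hermitian forms graph and the
unitary dual polar graph (cf.~\cite[Sections~9.4 and~9.5]{bcn}
and~\cite{schmidt}).

\begin{lemma}\label{gram}
Let $A,B\in\her$. Then
\begin{equation}\label{vv}
\langle v_A,v_B\rangle=(-q)^{-\rk(A-B)} .
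\end{equation}
For lines $\cL=A+\FF\bx\bx^\ast$ and $\cK=B+\FF\by\by^\ast$, put
$r=\rk_{\bx^\perp}(A-B)$ and $s=\rk_{\bx^\perp\cap\by^\perp}(A-B)$. Then
\[
\langle b_\cL,v_B\rangle=(-q)^{-1-r},\qquad
\langle b_\cL,b_\cK\rangle=
\begin{cases}(-q)^{-r}&\text{if $\cL$ and $\cK$ are parallel,}\\
(-q)^{-2-s}&\text{otherwise.}\end{cases}
\]
In particular, all these vectors have norm one, two distinct ones have inner
product at most $q^{-2}$, and $b_\cL=b_\cK$ if and only if the lines are
parallel and $r=0$.
\end{lemma}

\begin{proof}
The average of $\psi(\N(a))$ over $\Fq$ is $q^{-2}(1-(q+1))=-1/q$. Diagonalizing
a hermitian form $C$ on a subspace $U$ of codimension $c$, we get
\[
q^{-2n}\sum_{\bu\in U}\psi(\bu^\ast C\bu)=(-q)^{-2c-\rk_UC}.
\]
Moreover, $b_\cL(\bu)=-v_A(\bu)\sum_{\lambda\in\FF}\psi(\lambda\N(\bx^\ast\bu))$
equals $-qv_A(\bu)$ on $\bx^\perp$ and zero elsewhere. Now take $C=A-B$ and
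$U=V$, $\bx^\perp$, $\bx^\perp\cap\by^\perp$ in turn.
\end{proof}

If $\rk C=r\geq1$, then the proportion of vectors $\bu\in V$ with
$\bu^\ast C\bu=0$ is
\begin{equation}\label{zeros}
z_r:=\frac1q\sum_{\lambda\in\FF}\langle v_{\lambda C},v_0\rangle
=\frac{1+(q-1)(-q)^{-r}}{q}\leq\frac{11}{27}<\frac12 .
\end{equation}

\begin{lemma}\label{dist}
The graph $\hgl$ is connected, and the distance between its vertices $A$ and $B$
is $\rk(A-B)$.
\end{lemma}

\begin{proof}
The distance is at least the rank. For the converse let $C=B-A\neq0$. The
hermitian matrix $C+CA^{-1}C=CA^{-1}B$ is nonzero too. By~\eqref{zeros} there is
$\bu$ such that $\alpha:=\bu^\ast C\bu\neq0$ and
$\alpha+\bu^\ast CA^{-1}C\bu\neq0$. Then $A':=A+\alpha^{-1}(C\bu)(C\bu)^\ast$ is
adjacent to $A$, and it is invertible by~\eqref{det}. As in Wedderburn's rank
reduction, $B-A'$ annihilates both $\ker C$ and $\bu\notin\ker C$. So
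$\rk(B-A')<\rk C$, and induction applies.
\end{proof}

The last lemma of this section is a special case of Hua's fundamental theorem of
geometry of hermitian matrices~\cite[Theorem~6.4]{wan}. A reader who knows that
theorem can skip the proof, whose second half follows the classical pattern.

\begin{lemma}\label{hua}
Let $\Phi:\her\to\her$ satisfy $\Phi(0)=0$ and $\rk(\Phi(A)-\Phi(B))=\rk(A-B)$
for all $A,B$. Then $\Phi(A)=PA^\sigma P^\ast$ for an invertible $P$ and an
automorphism $\sigma$ of $\Fq$.
\end{lemma}

\begin{proof}
The map $\Phi$ is bijective, permutes the lines, and by~\eqref{vv} preserves the
numbers $\langle b_\cL,b_\cK\rangle$. Let $R=\bx\bx^\ast$ and $S=\by\by^\ast$
with $\bx,\by$ independent. For the lines $A+\FF R$ and $A+S+\FF R$ this number
is $-1/q$, so their images are parallel by Lemma~\ref{gram}. Hence
\[
\Phi(A+R+S)-\Phi(A+S)-\Phi(A+R)+\Phi(A)
\]
is a multiple of $\Phi(A+R)-\Phi(A)$ and, by symmetry, of $\Phi(A+S)-\Phi(A)$.
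These two matrices of rank one differ by a matrix of rank two, so the expression
is zero. Thus $\Phi(A+R)-\Phi(A)$ is unchanged when $S$ is added to $A$. For
fixed $R$ such matrices $S$ generate the additive group $\her$, because
$\lambda R=\sum_{\N(t)=1}\lambda(\bx+t\by)(\bx+t\by)^\ast-\lambda\by\by^\ast$.
Therefore $\Phi(A+R)=\Phi(A)+\Phi(R)$, and $\Phi$ is additive.

The $\Phi(E_{ii})$ have rank one and an invertible sum. After a congruence,
$\Phi$ fixes each $E_{ii}$, and so preserves the line $\FF E_{ii}$. For
$i\neq j$, the matrices $aE_{ij}+\bar aE_{ji}$ with $a\neq0$ are exactly those
$X$ for which all members of $X+\FF E_{ii}$ and $X+\FF E_{jj}$ have rank two.
Indeed, the column space of such an $X$ must contain $\be_i$ and $\be_j$, so $X$
is confined to a $2\times2$ block, and the determinant of the block shows that
its diagonal is zero. Consequently $\Phi([a_{ij}])=[\sigma_{ij}(a_{ij})]$ for
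additive bijections $\sigma_{ij}$, with $\sigma_{ii}(1)=1$.

Matrices of rank at most one give
$\sigma_{ii}(\lambda)\sigma_{jj}(\mu)=\N(\sigma_{ij}(a))$ whenever $i\neq j$ and
$\lambda\mu=\N(a)$. Hence
$\sigma_{ii}(\lambda)\sigma_{jj}(\mu)=\sigma_{ii}(\lambda\mu)
=\sigma_{jj}(\lambda\mu)$, so all $\sigma_{ii}$ equal one automorphism of $\FF$.
It extends to $\Fq$, so we may assume that it is the identity. Then every
$\sigma_{ij}$ preserves norms, and $\Phi(J)=\bd\bd^\ast$ with all $\N(d_i)=1$.
After the congruence by $\diag(d_1,\ldots,d_n)^{-1}$ we also have
$\sigma_{ij}(1)=1$. For $i\ne j$, the map $\sigma_{ij}$ now preserves
$a+\bar a=\N(a+1)-\N(a)-1$, whence $\sigma_{ij}(a)\in\{a,\bar a\}$. A group is
not a union of two proper subgroups, so $\sigma_{ij}$ is the identity or the
conjugation, and $\sigma_{ji}=\sigma_{ij}$. Finally, let $i,j,k$ be distinct and
$\bx=a\be_i+\be_j+\be_k$. Columns $j$ and $k$ of the rank-one matrix
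$\Phi(\bx\bx^\ast)$ must be equal, so $\sigma_{ij}=\sigma_{ik}$. Thus one
automorphism acts on all entries.
\end{proof}

\section{Proofs}

We begin with the weighted adjacency matrix. For $A,B\in\her$ let $p_{AB}$ be
the proportion of vectors $\bx\in V$ with $B=A+\bx\bx^\ast$. It equals $q^{-2n}$
if $A=B$, $(q+1)q^{-2n}$ if $A$ and $B$ are adjacent, and zero otherwise. Let
$W_1$ be the real symmetric matrix $[p_{AB}]$ with rows and columns indexed by
$\hgl$. Let $W_2$ be obtained from $W_1$ by putting zero wherever
$\det A\neq\det B$. Define
\[
\Omega=W_1+W_2+\frac{1+\varepsilon}{q}\,I,\qquad
\text{where }\varepsilon=(-q)^{-n}.
\]
These matrices act on complex functions on $\hgl$. Let $\cE$ be the span of the
functions $f_\bu:A\mapsto v_A(\bu)$, $\bu\in V$. It contains the constant
function $f_0=\one$.

\begin{lemma}\label{psd}
The matrix $\Omega$ is positive semidefinite, has constant row sums, and
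annihilates every function in $\cE$ whose values sum to zero.
\end{lemma}

\begin{proof}
Define $\omega$ on $\FF$ by $\omega(0)=2$, $\omega(-1)=0$, and $\omega(\tau)=1$
otherwise. Equivalently,
\[
\omega(\tau)=1+\frac1q\sum_{\lambda\neq0}\big(1-\psi(\lambda)\big)
\psi(\lambda\tau).
\]
By~\eqref{det}, the value of $(W_1+W_2)f_\bu$ at $A$ is $f_\bu(A)$ times the
average over $\bx\in V$ of
$\omega(\bx^\ast A^{-1}\bx)\,\psi(\bx^\ast\bu\bu^\ast\bx)$. By~\eqref{vv}, this
average is
\[
(-q)^{-\rk(\bu\bu^\ast)}+\frac1q\sum_{\lambda\neq0}\big(1-\psi(\lambda)\big)
(-q)^{-\rk(\lambda A^{-1}+\bu\bu^\ast)} .
\]
By~\eqref{det} again, the last rank is $n-1$ if $\lambda=-\bu^\ast A\bu$, and
$n$ otherwise. Since $\sum_{\lambda\ne0}(1-\psi(\lambda))=q$, the average equals
\[
(-q)^{-\rk(\bu\bu^\ast)}+\varepsilon
-\frac{(q+1)\varepsilon}{q}\Big(1-\overline{f_\bu(A)}\Big),
\]
also when $\bu^\ast A\bu=0$. Therefore
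\[
\Omega\one=\frac{(q+1)(1+\varepsilon)}{q}\,\one,\qquad
\Omega f_\bu=\frac{(q+1)\varepsilon}{q}\,\one\quad(\bu\neq0).
\]
If $f\in\cE$ is orthogonal to $\one$, then $\Omega f$ is constant and orthogonal
to $\one$, hence zero. So $\Omega$ leaves $\cE$ invariant and is positive
semidefinite on it.

It remains to show that $f^\ast\Omega f\geq0$ when $f$ is orthogonal to $\cE$
and $f^\ast f=1$. The characters of the additive group $\her$ are
$\chi_Y(A)=\psi(\tr(AY))$ for $Y\in\her$; they are distinct because
$\chi_Y(\bx\bx^\ast)=v_Y(\bx)$. By~\eqref{vv}, $\chi_Y$ is an eigenvector of the
full matrix $[p_{AB}]_{A,B\in\her}$ with eigenvalue $(-q)^{-\rk Y}$. Now
$\chi_{\bu\bu^\ast}$ restricts to $f_\bu$. So the extension of $f$ by zero
involves only characters with $\rk Y\geq2$, and $f^\ast W_1f\geq-q^{-3}$.

Each vertex lies on $t=(z_nq^{2n}-1)/(q^2-1)$ long lines, so
\[
q^{2n}f^\ast W_2f
=1+(q+1)\bigg(\sum_{\cL\text{ long}}\Big|\sum_{A\in\cL}f(A)\Big|^2-t\bigg)
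\geq-\frac{z_nq^{2n}}{q-1}.
\]
By~\eqref{zeros}, $\frac{z_n}{q-1}=\frac1{q(q-1)}+\frac\varepsilon q$. Adding up,
and using $q\geq3$, we obtain
\[
f^\ast\Omega f\geq\frac1q-\frac1{q(q-1)}-\frac1{q^3}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Let $\Phi$ preserve adjacency. All sums below are over vertices of $\hgl$, and
$\sim$ denotes adjacency. Let $c$ be the average of the vectors $v_A$ for
$A\in\hgl$, and put $w_A=v_A-c$. The congruences are transitive, so
$\langle v_A,c\rangle$ does not depend on $A$, and
$\langle w_A,w_B\rangle=(-q)^{-\rk(A-B)}-\|c\|^2$. By Lemma~\ref{psd},
\begin{equation}\label{balance}
\sum_B\Omega_{AB}\,w_B=0\qquad\text{for all }A.
\end{equation}
Since $\Omega_{AB}=0$ unless $A=B$ or $A\sim B$, it follows that
\[
\sum_{A,B}\Omega_{AB}\langle w_{\Phi(A)},w_{\Phi(B)}\rangle
=\sum_{A,B}\Omega_{AB}\langle w_A,w_B\rangle=0 .
\]
The left side is the average over $\bu$ of $g_\bu^\ast\Omega g_\bu$, where
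$g_\bu(A)=w_{\Phi(A)}(\bu)$. As $\Omega$ is positive semidefinite, each
$\Omega g_\bu$ vanishes. That is, $\sum_B\Omega_{AB}w_{\Phi(B)}=0$ for all $A$.
Compare this with~\eqref{balance} at the vertex $A'=\Phi(A)$. The row sums and
the diagonal of $\Omega$ are constant, so
\begin{equation}\label{local}
\sum_{B\sim A}\Omega_{AB}\,v_{\Phi(B)}=\sum_{C\sim A'}\Omega_{A'C}\,v_C .
\end{equation}

Both sides are combinations of the vectors $v_C$ with $C\sim A'$, and these are
linearly independent. Indeed, by~\eqref{vv} their Gram matrix is $q^{-2}J$ plus
a block diagonal matrix with one block $\frac{q+1}{q^2}(qI-J)$ for each line
through $A'$. The blocks have order at most $q-1$, so they are positive
definite.

All coefficients on the right side of~\eqref{local} are positive. Hence every
neighbor of $\Phi(A)$ lies in the image of $\Phi$. By connectedness $\Phi$ is
onto, and a bijective endomorphism of a finite graph is an automorphism.
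\end{proof}

We turn to automorphisms. If $\cL$ is a short line with singular member $M$, we
call $v_M$ its \emph{finite end} and $b_\cL$ its \emph{infinite end}. Their sum
involves invertible matrices only:
\begin{equation}\label{sum}
s_\cL:=v_M+b_\cL=-\sum_{A\in\cL\setminus\{M\}}v_A .
\end{equation}
The two ends determine $\cL$, since the support of $b_\cL$ gives the direction.
So the short lines are the edges of a simple bipartite graph $\cB$, whose two
classes of vertices are the finite ends and the infinite ends.

\begin{lemma}\label{conn}
The graph $\cB$ is connected, and all its degrees are at least two.
\end{lemma}

\begin{proof}
The congruence by $P$ acts on $\cB$ by sending an end $e$ to $e\circ P^\ast$.
Every short line is congruent to $\cL=M+\FF E_{nn}$ with $M=I_{n-1}\oplus0$, so
this action is transitive on edges. If $P$ differs from $I$ only in the last
column, then it fixes $v_M$. If $P$ differs from $I$ only in the last row, then
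$P^\ast$ is the identity on $\be_n^\perp$, so $P$ fixes $b_\cL$. Invertible
matrices of these two kinds generate $\mathrm{GL}_n(\Fq)$: they include
$\diag(1,\ldots,1,a)$, $I+aE_{in}$, and $I+aE_{ni}$ for $a\ne0$ and $i<n$, and
commutators give the other elementary matrices. Hence the component of $\cL$ is
invariant under all congruences, so it is all of $\cB$. Finally, the short lines
$M+\FF(\be_1+\be_n)(\be_1+\be_n)^\ast$ and $\cL+E_{1n}+E_{n1}$ are second edges
at $v_M$ and $b_\cL$, respectively.
\end{proof}

The next lemma takes the place of~\cite[Lemma~3.4]{orel2}. It is the only point
at which $q\geq4$ is needed.

\begin{lemma}\label{ends}
Let $q\geq4$. Two distinct short lines $\cL$ and $\cK$ have a common end if and
only if $\langle s_\cL,s_\cK\rangle>4q^{-2}$.
\end{lemma}

\begin{proof}
If there is no common end, then $\langle s_\cL,s_\cK\rangle$ is a sum of four
terms, each at most $q^{-2}$ by Lemma~\ref{gram}. If there is one, then
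$\rk(A-B)=2$ for all invertible $A\in\cL$ and $B\in\cK$. This is clear for a
finite end, and follows from Lemma~\ref{gram} and~\eqref{border} for an infinite
end. So~\eqref{sum} gives $\langle s_\cL,s_\cK\rangle=(q-1)^2q^{-2}>4q^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aut}]
Call a map between sets of hermitian matrices an \emph{isometry} if it preserves
$\rk(A-B)$. By~\eqref{vv}, a map $\Phi$ is an isometry precisely when
$v_A\mapsto v_{\Phi(A)}$ extends to a linear map that preserves inner products,
defined on the span of the vectors $v_A$ with $A$ in the domain of $\Phi$.

Let $\Phi$ be an automorphism of $\hgl$. It is an isometry by Lemma~\ref{dist};
let $T$ be the corresponding linear map. We enlarge the domain in three steps.

\step{1} \emph{The map $\Phi$ induces an automorphism of $\cB$. After composing
$\Phi$ with the inversion if necessary, finite ends go to finite ends.}

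Since $\Phi$ permutes the maximal cliques with $q-1$ elements, it permutes the
short lines. Write $\Phi(\cL)$ for the image of $\cL$. By~\eqref{sum},
$Ts_\cL=s_{\Phi(\cL)}$. So by Lemma~\ref{ends}, two edges of $\cB$ meet if and
only if their images do. In a simple bipartite graph with all degrees at least
two, the vertices correspond bijectively to the maximal sets of pairwise meeting
edges (this is the easy case of Whitney's theorem on line
graphs~\cite{whitney}). Hence the permutation of edges comes from an
automorphism of $\cB$. As $\cB$ is connected, this automorphism either preserves
the two classes or interchanges them.

The inversion interchanges them. Indeed, let $A=M+\lambda\bx\bx^\ast$ be
invertible and let $\by$ span $\ker M$. Then $0\neq A\by=\lambda(\bx^\ast\by)\bx$.
So the inverted line, whose direction is $A^{-1}\bx$, has direction $\by$. Two
short lines through $M$ are thus sent to distinct parallel lines, and these have
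no finite end in common. This proves the claim.

Every matrix $M$ of rank $n-1$ lies on a short line. We define $\Phi(M)$ by
requiring that $v_{\Phi(M)}$ is the image of the vertex $v_M$ of $\cB$.

\step{2} \emph{The extended map is an isometry on the matrices of rank at least
$n-1$.}

Let $M_1$ and $M_2$ have rank $n-1$, and let $\cL_1,\ldots,\cL_{2k}$ be the edges
of a path in $\cB$ from $v_{M_1}$ to $v_{M_2}$. Then
\[
v_{M_1}-v_{M_2}=s_{\cL_1}-s_{\cL_2}+\cdots-s_{\cL_{2k}} .
\]
The same identity holds for the image of the path, so
$T(v_{M_1}-v_{M_2})=v_{\Phi(M_1)}-v_{\Phi(M_2)}$. Taking norms shows that $\Phi$
preserves $\rk(M_1-M_2)$. Taking inner products shows that, for $A\in\hgl$,
\[
\langle v_{M_1},v_A\rangle-\langle v_{\Phi(M_1)},v_{\Phi(A)}\rangle
=\langle v_{M_2},v_A\rangle-\langle v_{\Phi(M_2)},v_{\Phi(A)}\rangle .
\]
Choose $M_2$ on a short line through $A$. Then both inner products on the right
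equal $-1/q$, so $\Phi$ preserves $\rk(M_1-A)$ as well.

\step{3} \emph{The map $\Phi$ extends to an isometry of $\her$.}

Let $T$ now be the linear map that belongs to the isometry of Step~2. It
suffices to show that for every $M\in\her$ the vector $v_M$ is in the domain of
$T$ and $Tv_M=v_{M'}$ for some $M'\in\her$. We then set $\Phi(M)=M'$.

We use downward induction on $r=\rk M$. Let $r\leq n-2$. Choose $\bx,\by$
independent modulo the column space of $M$, and put
\[
\cL=M+\FF\bx\bx^\ast,\qquad\cK=\cL+\bx\by^\ast+\by\bx^\ast .
\]
The members of $\cL\setminus\{M\}$ have rank $r+1$, and those of $\cK$ have rank
$r+2$. So $\Phi$ is already an isometry on these matrices. Hence
$\cK'=\Phi(\cK)$ is a line, say with direction $\bz$, and
$\Phi(\cL\setminus\{M\})=\cL'\setminus\{M'\}$ for some line $\cL'$ and some
$M'\in\cL'$.

By Lemma~\ref{gram}, $b_\cK=b_\cL$, so $\langle b_\cK,v_X\rangle=-1/q$ for
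$X\in\cL$. Applying $T$, we get $\langle b_{\cK'},v_Y\rangle=-1/q$ for
$Y\in\cL'\setminus\{M'\}$. By the same lemma, each such $Y$ defines the same
form on $\bz^\perp$ as the members of $\cK'$. There are $q-1\geq2$ such $Y$, and
they are pairwise adjacent. So~\eqref{border} shows that $\cL'$ has direction
$\bz$, and therefore $b_{\cL'}=b_{\cK'}$. It follows that
$v_M=-b_\cK-\sum_{X\in\cL\setminus\{M\}}v_X$ is in the domain of $T$, and
\[
Tv_M=-b_{\cL'}-\sum_{Y\in\cL'\setminus\{M'\}}v_Y=v_{M'} .
\]
This completes Step~3.

\smallskip
To finish, write $\Phi(0)=Q(I_r\oplus0)Q^\ast$ with $Q$ invertible. There is
$A\in\hgl$ with $\Phi(A)=QQ^\ast$, so $n=\rk(\Phi(A)-\Phi(0))=n-r$. Thus
$\Phi(0)=0$, and Lemma~\ref{hua} gives $\Phi(A)=PA^\sigma P^\ast$. If the
inversion was used in Step~1, then the original map is
$A\mapsto(P^\ast)^{-1}(A^\sigma)^{-1}P^{-1}$, which has the second form
in~\eqref{forms}.
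\end{proof}

\end{document}
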